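\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{defi}{Definition}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}

\begin{document}

\title{\sc Optimal stopping of correlated diffusions:\\ the Engelbert--Schmidt theorem in any dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider any number of one-dimensional diffusions driven by correlated Brownian motions. We prove that if each scalar equation is well posed in law, then so is the system, provided that no two Brownian motions are perfectly correlated. The coefficients need only be Borel and the correlation matrix may be singular. In particular, the Engelbert--Schmidt theorem extends to such systems if and only if no correlation equals $\pm1$. For a nonsingular correlation matrix we then characterize the value function of the optimal stopping problem with an integral criterion, and prove smooth fit without any continuity of the data.

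\medskip\noindent
{\bf AMS (2020) Subject Classifications.} Primary 60H10, 60G40; secondary 60J60, 93E20.
\end{abstract}

\section{Introduction}

On the real line, optimal stopping does not require continuous coefficients. Engelbert and Schmidt \cite{ES} showed that the equation $dX=\alpha(X)dt+\sigma(X)dW$ has a weak solution, unique in law, as soon as $1/\sigma^2$ and $\alpha/\sigma^2$ are locally integrable. In this framework, Lamberton and Zervos \cite{LZ} treated terminal criteria, while R\"uschendorf and Urusov \cite{RU} and Belomestny, R\"uschendorf and Urusov \cite{BRU} treated integral criteria of a particular shape. Guerra, Nunes and Oliveira \cite{GNO} removed the restriction on the shape. For an integrand and a discount rate of arbitrary sign, they showed that the value function is a $C^1$ solution of the variational inequality.

Applications to real options and finance usually involve several factors. The standard model gives each factor its own scalar equation and correlates the noises:
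\begin{equation}\label{sde}
dX^i_t=\alpha_i(X^i_t)\,dt+\sigma_i(X^i_t)\,dW^i_t,\qquad d\langle W^i,W^j\rangle_t=R_{ij}\,dt,\qquad i,j=1,\dots,d .
\end{equation}
One then seeks a stopping time maximizing
\begin{equation}\label{J}
J(x,\tau)=\E_x\Big[\int_0^\tau e^{-\rho_t}\Pi(X_t)\,dt\Big],\qquad \rho_t=\int_0^t r(X_s)\,ds .
\end{equation}
The usual multidimensional theory assumes Lipschitz coefficients or a differentiable flow (see Krylov \cite{K80}, and De Angelis and Peskir \cite{DP}). We ask whether the Engelbert--Schmidt conditions on each factor are enough.

The first difficulty is whether \eqref{sde} determines the law of $X$ at all. For uniformly elliptic equations, uniqueness in law is known when the coefficients are continuous (Stroock and Varadhan \cite{SV}), when they are time independent and $d=2$ (Krylov \cite{K69}), and for special types of discontinuity (Bass and Pardoux \cite{BP}, Krylov \cite{K04}). The Sobolev theory of Dong and Krylov \cite{DK} allows measurable dependence on two variables. For general measurable coefficients and $d\ge3$, uniqueness fails (Nadirashvili \cite{N}), and harmonic functions need not be Lipschitz (Safonov \cite{S}). The coefficients of \eqref{sde} are merely measurable in all $d$ variables, and need not be locally bounded or elliptic. Nor can we solve the scalar equations one at a time on a given probability space, since they may have no strong solution (Barlow \cite{B}).

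Our main result is that \eqref{sde} is well posed whenever $|R_{ij}|<1$ for all $i\ne j$, and that this condition is necessary. Sufficiency holds for arbitrary well-posed scalar equations, including time-dependent ones. It therefore covers multi-asset local volatility models with measurable volatilities. The matrix $R$ may be singular: two Brownian motions can drive any number of factors.

For nonsingular $R$, we show that the value function is locally Lipschitz and is characterized by the variational inequality. Smooth fit holds outside a null family of coordinate hyperplanes, which does not depend on $r$ or $\Pi$. The value function is $C^1$ everywhere if the factors are independent, or if $\sigma_i$ and $1/\sigma_i$ are locally bounded. We do not know whether the exceptional hyperplanes can occur in the remaining cases. We also take $r$ and $\Pi$ locally bounded, where \cite{GNO} needs only local integrability.

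Our methods have several antecedents. The conditional law of a weak solution given its noise, and its chaos expansion, go back to Veretennikov and Krylov \cite{VK} and were developed by Le Jan and Raimond \cite{LR}. Maximal correlation and hypercontractivity for correlated copies of a filtration appear in Tsirelson \cite{T97} and in \'Emery and Schachermayer \cite{EmS}. Hajri and Arnaudon \cite{HA} use Tsirelson's ideas to study conditionally independent solutions of an equation on a star graph. Our short argument for two equations (Lemma \ref{pair}) is in this tradition, although we have not found its statement in the literature. The passage from pairs to a singular system needs a further idea. It uses the order of the real line, and it fails for path-dependent equations. The regularity results rest on a bound for the meeting time of two correlated diffusions (Lemma \ref{meet}). In the locally elliptic case we combine Kruzhkov's doubling of a variable \cite{Kr} with Krylov's boundary estimate.

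Section \ref{Sset} states the problem and the assumptions, and Section \ref{Sback} collects known facts and notation. The theorems are stated in Section \ref{Sres}. Section \ref{Sex} gives an application and shows that the hypotheses on $R$ are needed. The proofs are in Section \ref{Sproofs}.

\section{Problem setting}\label{Sset}

Let $I=I_1\times\dots\times I_d$ be a product of open intervals, and let $\alpha_i:I_i\to\R$ and $\sigma_i:I_i\to\,]0,+\infty[$ be Borel. Let $R$ be a correlation matrix, that is, a positive semidefinite matrix with unit diagonal.

\begin{assumption}\label{AES}
For every $i$, the functions $1/\sigma_i^2$ and $\alpha_i/\sigma_i^2$ are locally integrable in $I_i$.
\end{assumption}

\begin{assumption}\label{AR}
$|R_{ij}|<1$ whenever $i\neq j$.
\end{assumption}

A \emph{box} is a product $D$ of open intervals whose closure is a compact subset of $I$, and $\tau_D$ is the exit time of $X$ from $D$. We fix boxes $D^m$ increasing to $I$. A weak solution of \eqref{sde} lives on a space with a filtration $\{\F_t\}$ satisfying the usual conditions. It consists of an $\{\F_t\}$-Brownian motion $W$ with covariance $R$, and an adapted process $X$ which is continuous and satisfies \eqref{sde} before the explosion time $\tau_I=\lim_m\tau_{D^m}$. From that time on, $X$ stays at a cemetery point.

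\begin{assumption}\label{APi}
The Borel functions $r,\Pi:I\to\R$ are locally bounded, and so is
\[
U(x)=\E_x\Big[\int_0^{\tau_I}e^{-\rho_t}\Pi^+(X_t)\,dt\Big].
\]
\end{assumption}

No sign is imposed on $r$ or $\Pi$. The \emph{value function} is
\[
V(x)=\sup\big\{J(x,\tau):\ \tau\le\tau_I\text{ is an $\{\F_t\}$-stopping time}\big\}.
\]
Clearly $0\le V\le U$. It is part of our results that $U$ and $V$ do not depend on the weak solution used to define them.

\section{Background and notation}\label{Sback}

The uniqueness theorem concerns the more general system
\begin{equation}\label{gsde}
dX^i_t=\alpha_i(t,X^i_t)\,dt+\sigma_i(t,X^i_t)\,dW^i_t,\qquad d\langle W^i,W^j\rangle_t=R_{ij}\,dt,
\end{equation}
where $\alpha_i,\sigma_i$ are arbitrary real Borel functions on $[0,+\infty[\,\times\R$. We write $\Theta_sW=(W_t-W_s)_{t\ge s}$.

An equation or system is \emph{well posed} if, for every initial time $s$ and point $x$, it has a non-exploding weak solution which is unique in law. By Cherny \cite[Theorem 3.1]{C}, the joint law $P_{s,x}$ of $(X,\Theta_sW)$ is then also unique. We use three known facts.

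\begin{itemize}
\item[(F1)] For a well-posed system, $P_{s,x}$ is a Borel kernel. For every weak solution and finite stopping time $\theta$, the law of $((X_t)_{t\ge\theta},\Theta_\theta W)$ given $\F_\theta$ is $P_{\theta,X_\theta}$ \cite[Theorems 21.10, 21.11]{Ka}.
\item[(F2)] For a well-posed scalar equation with a deterministic initial point, every square integrable functional of $(X,W)$ is a constant plus $\int H\,dW$. The process $H$ is predictable for the augmented filtration of $(X,W)$, and $\E\int H_t^2dt<\infty$ \cite[Theorem III.4.29]{JS}.
\item[(F3)] If $p\ge1+|R_{ij}|$, then $\E[\varphi(W^i)\psi(W^j)]\le\|\varphi(W^i)\|_p\,\|\psi(W^j)\|_p$ for all non-negative path functionals $\varphi,\psi$. This is Nelson's hypercontractivity theorem \cite{Ne}.
\end{itemize}

Suppose that the $i$-th scalar equation is well posed. Let $\Lambda^i_{s,x}(w,d\xi)$ be the conditional law of its solution given $\Theta_sW^i=w$, chosen jointly Borel in $(x,w)$. We define the random kernels
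\[
K^i_{s,t}f(x)=\int f(\xi_t)\,\Lambda^i_{s,x}(\Theta_sW^i,d\xi),\qquad s\le t .
\]

For \eqref{sde}, the variational inequality is
\begin{equation}\label{HJB}
\min\{rv-\LL v-\Pi,\ v\}=0 ,
\end{equation}
where formally $\LL=\frac12\sum R_{ij}\sigma_i\sigma_j\partial_{ij}+\sum\alpha_i\partial_i$. We interpret $\LL$ as the extended generator. Thus, a continuous function $v$ is in the domain of $\LL$ if there is a locally bounded Borel function $\LL v$ such that
$v(X_{t\wedge\tau_D})-\int_0^{t\wedge\tau_D}\LL v(X_s)\,ds$ is a martingale for every box $D$ and every weak solution. A set is \emph{negligible} if $X$ almost surely spends no time in it, whatever the initial point. A \emph{solution} of \eqref{HJB} is a non-negative function in the domain of $\LL$ which satisfies \eqref{HJB} outside a negligible set. In particular, no local time term is allowed on the free boundary.

The indicator of a set $A$ is $\chi_A$. The letter $C$ denotes constants that may change from line to line.

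\section{Main results}\label{Sres}

We begin with the general uniqueness theorem.

\begin{teo}\label{T1}
Suppose that each scalar equation in \eqref{gsde} is well posed and that Assumption \ref{AR} holds. Then the system \eqref{gsde} is well posed. In every weak solution started at $(s,x)$, the coordinates are conditionally independent given $W$, and the conditional law of $X$ is
\begin{equation}\label{prod}
\Lambda^1_{s,x_1}(\Theta_sW^1,\cdot)\otimes\dots\otimes\Lambda^d_{s,x_d}(\Theta_sW^d,\cdot).
\end{equation}
\end{teo}

For instance, the scalar equations are well posed if $\alpha_i$, $\sigma_i$ and $1/\sigma_i$ are bounded Borel functions of $(t,x)$ \cite[Exercise 7.3.3]{SV}. In the setting of Section \ref{Sset} we obtain an exact criterion.

\begin{teo}\label{T2}
For a correlation matrix $R$, the following are equivalent:
\begin{itemize}
\item[a)] For all coefficients satisfying Assumption \ref{AES} and every $x\in I$, the system \eqref{sde} has a weak solution up to explosion, and it is unique in law.
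\item[b)] $|R_{ij}|<1$ whenever $i\ne j$.
\end{itemize}
\end{teo}

We turn to the stopping problem.

\begin{teo}\label{T3}
Under Assumptions \ref{AES}, \ref{AR} and \ref{APi}, the function $V$ does not depend on the weak solution or on its filtration. If $R$ is nonsingular, then:
\begin{itemize}
\item[a)] $V$ is locally Lipschitz.
\item[b)] $V$ is the smallest solution of \eqref{HJB}, and the only solution not exceeding $U$.
\item[c)] The stopping time $\hat\tau=\inf\{t<\tau_I:V(X_t)=0\}\wedge\tau_I$ is optimal.
\end{itemize}
\end{teo}

Since $V\ge0$, its gradient vanishes at every point of the stopping set where it exists. The next theorem is therefore a smooth fit principle.

\begin{teo}\label{T4}
Suppose that Assumptions \ref{AES} and \ref{APi} hold and that $R$ is nonsingular.
\begin{itemize}
\item[a)] There are Lebesgue null sets $N_i\subset I_i$, depending only on $\alpha_i$, $\sigma_i$ and $R$, such that $V$ is differentiable at every point of $(I_1\setminus N_1)\times\dots\times(I_d\setminus N_d)$.
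\item[b)] If $R$ is the identity, then $V\in C^1(I)$.
\item[c)] If all the functions $\sigma_i$ and $1/\sigma_i$ are locally bounded, then $V\in C^1(I)$.
\end{itemize}
\end{teo}

Statement (a) does not follow from Rademacher's theorem, whose exceptional set could contain the whole free boundary. The exceptional set in (a) is fixed before $r$ and $\Pi$ are chosen. It has zero surface measure on every $C^1$ hypersurface whose normal is nowhere parallel to a coordinate axis.

\section{Examples}\label{Sex}

\underline{Example 1:} Consider a firm which may abandon a project with profit rate $\Pi(x)=\sum c_ix_i-c_0$, where all the constants are positive. The factors satisfy
\[
dX^i_t=\mu_iX^i_t\,dt+s_i(X^i_t)X^i_t\,dW^i_t
\]
on $]0,+\infty[$, and each $s_i$ is a Borel function between two positive constants. Let $R$ be nonsingular and let $r>\max(0,\mu_1,\dots,\mu_d)$ be constant. Then $U(x)\le\sum c_ix_i/(r-\mu_i)$. By the theorems above, the model is well defined, it is optimal to exit when $V(X)$ first vanishes, and $V$ is $C^1$ across the exit boundary. This holds even if every $s_i$ is discontinuous everywhere.

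\medskip\noindent
\underline{Example 2:} Under perfect correlation the stopping problem can be ill defined. Barlow \cite{B} found a continuous $\sigma$, bounded away from zero, for which $dX=\sigma(X)dB$ has two different solutions $X,X'$ with the same initial point and the same Brownian motion. Take $d=2$, $R_{12}=1$, $\sigma_1=\sigma_2=\sigma$ and no drift. Both $(X,X)$ and $(X,X')$ solve \eqref{sde}. Let $r=1$ and $\Pi(x)=\min(|x_1-x_2|,1)-c$. For small $c>0$, the value is zero for the first solution and positive for the second.

\medskip\noindent
\underline{Example 3:} Theorem \ref{T1} fails for path-dependent equations. Let $t_k=2^k$ for $k\le0$. For a path $\xi$, let $\eta_k(\xi)$ be the fractional part of $(\xi_{t_k}-\xi_{t_{k-1}})/(t_k-t_{k-1})$. Tsirelson's drift \cite{T75} is $b(t,\xi)=\eta_k(\xi)$ for $t\in\,]t_k,t_{k+1}]$. By Girsanov's theorem, the equation $dX=b(t,X)dt+c\,dW$, with $X_0=0$ and $c>0$, has a weak solution on $[0,1]$ which is unique in law. Its solutions correspond to the adapted sequences satisfying $\eta_{k+1}=\eta_k+\eta_{k+1}(cW)$ modulo $1$.

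Take independent solutions $(X^1,W^1)$ and $(X^2,W^2)$ with $c=1$. Drive a third equation, with $c=\sqrt2$, by $W^3=(W^1+W^2)/\sqrt2$. Assumption \ref{AR} holds. Yet for every constant $u$ the sequence $\eta_k(X^1)+\eta_k(X^2)+u$ defines a solution $X^3$, and the law of $(X^1,X^2,X^3)$ depends on $u$ modulo $1$.

\medskip\noindent
\underline{Example 4:} The regularity statements fail for every singular $R$. Let $X=x+W$ and choose $\ell\neq0$ with $R\ell=0$. Then $\ell\cdot X$ is constant. For $r=1$ and $\Pi(x)=\operatorname{sign}(\ell\cdot x)$, we get $V=\Pi^+$, which is discontinuous.

\section{Proofs}\label{Sproofs}

\subsection{Some preliminary results}

In this subsection and the next, each scalar equation in \eqref{gsde} is well posed. Shifting time, we may start the system at time $0$.

\begin{lemma}\label{exist}
For every correlation matrix $R$, formula \eqref{prod} defines a weak solution of \eqref{gsde}.
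\end{lemma}

\begin{proof}
This is the Yamada--Watanabe construction \cite[Section 5.3.D]{KS}. Sample $W$, and then sample $X$ according to \eqref{prod}. If $A$ depends only on the path up to time $t$, then $\Lambda^i_{0,x_i}(W^i,A)$ is almost surely a function of $W^i$ up to time $t$. Hence $\Theta_tW$ is independent of $(X_u,W_u)_{u\le t}$, and $W$ is a Brownian motion in the filtration of $(X,W)$. Each pair $(X^i,W^i)$ has the law of a solution of the $i$-th equation, so it satisfies that equation.
\end{proof}

The next lemma is the only place in the proof of Theorem \ref{T1} where the order of the line is used.

\begin{lemma}\label{mono}
Let $f$ be bounded and nondecreasing, and set $u(x)=\E K^i_{s,t}f(x)$. Then
\[
\E\big|K^i_{s,t}f(x)-K^i_{s,t}f(y)\big|=|u(x)-u(y)|\qquad\forall x,y\in\R .
\]
\end{lemma}

\begin{proof}
Let $x<y$. Lemma \ref{exist}, with two copies of the $i$-th equation and correlation $1$, gives solutions $X,X'$ started at $(s,x)$ and $(s,y)$ with the same Brownian motion. Replace $X'$ by $X$ after they meet. The result is still a solution, and now $X\le X'$. Conditioning on the Brownian motion gives $K^i_{s,t}f(x)\le K^i_{s,t}f(y)$ almost surely.
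\end{proof}

\begin{lemma}\label{pair}
Theorem \ref{T1} holds for $d=2$.
\end{lemma}

\begin{proof}
Fix a weak solution. Let $\mathcal H^i$ be the space of square integrable functionals of $(X^i,W^i)$, and define
\[
c=\sup\big\{|\E[AB]|:\ A\in\mathcal H^1,\ B\in\mathcal H^2,\ \E[A\,|\,W^1]=0,\ \|A\|_2\le1,\ \|B\|_2\le1\big\}\le1 .
\]
For such $A$ and $B$, (F2) gives $A=\int a_t\,dW^1_t$ and $B=\E B+\int b_t\,dW^2_t$, with $a_t\in\mathcal H^1$ and $b_t\in\mathcal H^2$ for almost every $t$.

The variable $A$ is orthogonal to $\int h_t\,dW^1_t$ whenever $h$ is square integrable and predictable for the filtration of $W^1$. Hence $\E[a_t\,|\,W^1_u,\,u\le t]=0$ for almost every $t$. Since $\Theta_tW^1$ is independent of $\F_t$, it follows that $\E[a_t\,|\,W^1]=0$. So the definition of $c$ applies to the pair $a_t,b_t$. Both stochastic integrals are $\{\F_t\}$-martingales, and therefore
\[
|\E[AB]|=|R_{12}|\,\Big|\int_0^\infty\E[a_tb_t]\,dt\Big|\le|R_{12}|\,c\int_0^\infty\|a_t\|_2\|b_t\|_2\,dt\le|R_{12}|\,c .
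\]
Thus $c=0$. The same holds with the indices exchanged, so
\[
\E[AB]=\E\big[\E[A\,|\,W^1]\;\E[B\,|\,W^2]\big]\qquad\forall A\in\mathcal H^1,\ B\in\mathcal H^2 .
\]
This says that the law of $(X,W)$ is the one given by \eqref{prod}.
\end{proof}

Given a weak solution of the full system, we reveal the whole noise in advance and set
\[
\G_t=\F_t\vee\sigma(W).
\]

\begin{lemma}\label{cond}
Suppose that Assumption \ref{AR} holds, and let $E\subset\{1,\dots,d\}$ have one or two elements. For $s\le t$, the law of $(X^i_t)_{i\in E}$ given $\G_s$ is $\bigotimes_{i\in E}K^i_{s,t}(X^i_s,\cdot)$.
\end{lemma}

\begin{proof}
The subsystem $(X^E,W^E)$ is well posed, by hypothesis or by Lemma \ref{pair}. By (F1), the statement holds with $\F_s\vee\sigma(\Theta_sW^E)$ in place of $\G_s$. By linear regression, $\G_s=\F_s\vee\sigma(\Theta_sW^E,\Theta_sN)$ for a standard $\{\F_t\}$-Brownian motion $N$, possibly of dimension zero, with $\langle N,W^E\rangle=0$. It suffices to show that $\Theta_sN$ is independent of $\F_s\vee\sigma(X^E,W^E)$.

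Let $\Phi$ be a bounded, strictly positive functional of $\Theta_sN$ with mean $1$. The martingale $\E[\Phi\,|\,\F_t]$ equals $1$ up to time $s$ and is a stochastic integral with respect to $N$. By Girsanov's theorem, $W^E$ is still an $\{\F_t\}$-Brownian motion under the equivalent measure $\Phi\cdot P$. So $(X^E,W^E)$ is still a weak solution. The two measures agree on $\F_s$, and hence, by (F1), on $\F_s\vee\sigma(X^E,W^E)$. Since $\Phi$ is arbitrary, this is the required independence.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}

Existence is Lemma \ref{exist}. Take any weak solution, times $s<T$, and nondecreasing functions $f_i:\R\to[0,1]$. For $t\in[s,T]$ let
\[
Z^i_t=K^i_{t,T}f_i(X^i_t).
\]
By Lemma \ref{cond}, $Z^i_t=\E[f_i(X^i_T)\,|\,\G_t]$ and $Z^i_tZ^j_t=\E[f_i(X^i_T)f_j(X^j_T)\,|\,\G_t]$ for $i\ne j$. So these processes are $\{\G_t\}$-martingales. We will show that
\begin{equation}\label{goal}
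\E\Big[\prod_{i=1}^dZ^i_T\,\Big|\,\G_s\Big]=\prod_{i=1}^dZ^i_s .
\end{equation}
The martingales $Z^i$ may have jumps, and in effect we must show that they do not jump together.

\medskip\noindent
\emph{Step 1: reduction to products of two increments.}
Divide $[s,T]$ into $n$ equal intervals $[t_k,t_{k+1}]$ and let $\Delta^i_k=Z^i_{t_{k+1}}-Z^i_{t_k}$. Expand $\prod_i(Z^i_{t_k}+\Delta^i_k)$. The terms containing exactly one or two increments have zero expectation given $\G_{t_k}$. All factors are bounded by $1$ in absolute value. Thus the $L^1$ distance between the two sides of \eqref{goal} is at most
\[
2^d\max_{i,j,l\text{ distinct}}\ \sum_k\E|\Delta^i_k\Delta^j_k\Delta^l_k| .
\]
Since $\sum_k\E(\Delta^l_k)^2\le1$, the Cauchy--Schwarz inequality reduces \eqref{goal} to
\begin{equation}\label{goal2}
\lim_{n\to\infty}\sum_k\E\big[(\Delta^i_k\Delta^j_k)^2\big]=0,\qquad i\ne j .
\end{equation}

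\noindent
\emph{Step 2: hypercontractivity in the future noise.}
Let $a^i_k=\E[(\Delta^i_k)^2\,|\,\F_{t_{k+1}}]$, so that $\sum_k\E a^i_k\le1$. The increment $\Delta^i_k$ is a function of $\F_{t_{k+1}}$-measurable variables and of $\Theta_{t_{k+1}}W^i$. Apply (F3) conditionally on $\F_{t_{k+1}}$, with $p=1+|R_{ij}|$. As $|\Delta^i_k|\le1$, we get
\begin{equation}\label{hyp}
\E\big[(\Delta^i_k\Delta^j_k)^2\,\big|\,\F_{t_{k+1}}\big]\le(a^i_ka^j_k)^{1/p}\le(a^i_k)^q+(a^j_k)^q,\qquad q=2/p\in\,]1,2].
\end{equation}

\noindent
\emph{Step 3: the variables $a^i_k$ are small.}
Fix $i$ and omit it from the notation. Let $u(t,x)=\E K_{t,T}f(x)$ and
\[
M_t=u(t,X_t)=\E[f(X_T)\,|\,\F_t],\qquad \delta_k=M_{t_{k+1}}-M_{t_k}.
\]
The bounded martingale $M$ is adapted to the filtration of $(X^i,W^i)$, so by (F2) it has a continuous version. Hence $\max_k|\delta_k|\to0$ in $L^2$. By Burkholder's inequality, $\sum_k\delta_k^2$ is bounded in $L^2$. Therefore
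\begin{equation}\label{cubic}
\lim_{n\to\infty}\sum_k\E|\delta_k|^3=0 .
\end{equation}

Write $t=t_k$ and $t'=t_{k+1}$, and let $\nu$ be the law of $X_{t'}$ given $\G_t$. Since $\Theta_{t'}W$ is independent of $\F_{t'}$, we can choose $\nu$ to be $\F_{t'}$-measurable. The kernel $K_{t',T}$ is $\G_t$-measurable, so $Z_t=\E[Z_{t'}\,|\,\G_t]=\int K_{t',T}f(y)\,\nu(dy)$. Consequently
\[
\Delta_k^2\le|\Delta_k|\le\int\big|K_{t',T}f(X_{t'})-K_{t',T}f(y)\big|\,\nu(dy).
\]
The kernel $K_{t',T}$ is also independent of $\F_{t'}$. Conditioning on $\F_{t'}$ and using Lemma \ref{mono}, we obtain
\[
a_k\le\int|u(t',X_{t'})-u(t',y)|\,\nu(dy)\le|\delta_k|+\int|u(t',y)-M_t|\,\nu(dy)=|\delta_k|+\E\big[|\delta_k|\,\big|\,\G_t\big].
\]
So $\sum_k\E a_k^3\le8\sum_k\E|\delta_k|^3$, which tends to zero by \eqref{cubic}. By H\"older's inequality,
\[
\sum_k\E a_k^q\le\Big(\sum_k\E a_k\Big)^{(3-q)/2}\Big(\sum_k\E a_k^3\Big)^{(q-1)/2}\longrightarrow0 .
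\]
Together with \eqref{hyp}, this proves \eqref{goal2}, and hence \eqref{goal}.

\medskip\noindent
\emph{Step 4: conclusion.}
Taking indicators of half-lines in \eqref{goal}, we see that the law of $X_T$ given $\G_s$ is $\bigotimes_iK^i_{s,T}(X^i_s,\cdot)$ for all $s<T$. These kernels are functions of $W$. Apply this at successive times $0=s_0<s_1<\dots<s_l$. It follows that, given $W$, the vectors $(X^i_{s_1},\dots,X^i_{s_l})$, $i=1,\dots,d$, are independent, and that the conditional law of the $i$-th vector depends only on $W^i$. This is \eqref{prod}. \qed

\subsection{Proof of Theorem \ref{T2}}\label{SSloc}

Suppose that (b) holds. Each scalar equation has a weak solution up to its own explosion time \cite[Theorem 5.5.15]{KS}. The construction in Lemma \ref{exist} combines these into a solution of \eqref{sde} up to the first explosion.

For uniqueness, apply to each coordinate its scale function. This is a $C^1$ diffeomorphism which removes the drift, keeps the same Brownian motion and preserves Assumption \ref{AES} \cite[Proposition 5.5.13]{KS}. It also preserves the hypotheses and conclusions of Theorems \ref{T3} and \ref{T4}. Thus, \emph{for the rest of the paper we assume that $\alpha_i=0$}.

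For a box $D=D_1\times\dots\times D_d$, the \emph{absorbed system} is
\begin{equation}\label{abs}
dX^i_t=(\sigma_i\chi_{D_i})(X^i_t)\,dW^i_t,\qquad i=1,\dots,d.
\end{equation}
The zero set of $\sigma_i\chi_{D_i}$ is $\R\setminus D_i$. This is also the set of points near which $(\sigma_i\chi_{D_i})^{-2}$ is not integrable. Hence each scalar equation is well posed \cite[Theorem 5.5.7]{KS}, and so is \eqref{abs}, by Theorem \ref{T1}.

A solution of \eqref{sde} stopped at $\tau_D$ can be continued to a solution of \eqref{abs}, by concatenation with the kernel in (F1). Its law is therefore unique, and it depends measurably on the initial point. Letting $D$ increase to $I$ proves (a), and shows that (F1) holds for \eqref{sde} before explosion. In the same way, a solution of \eqref{abs} stopped at $\tau_D$ can be continued to a solution of \eqref{sde}. We will identify the two systems up to time $\tau_D$.

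Conversely, suppose that $R_{ij}=e\in\{-1,1\}$ for some $i\ne j$. Take $\sigma,X,X',B$ as in Example 2. After adding independent Brownian motions to the space, we can construct $W$ with $W^i=B$, and then $W^j=eB$. Let $\sigma_i=\sigma$, $\sigma_j(z)=\sigma(ez)$, and $\sigma_l=1$ otherwise. The choices $(X^i,X^j)=(X,eX)$ and $(X^i,X^j)=(X,eX')$ give solutions with different laws. \qed

\subsection{Functions with bounded drift}

In this subsection Assumption \ref{AES} holds and $R$ is nonsingular. We write $m_i(dz)=\sigma_i(z)^{-2}dz$.

\begin{defi}
A locally bounded Borel function $v:I\to\R$ has \emph{bounded drift} if for each box $D$ there is a constant $C$ such that
\[
|\E_xv(X_\theta)-v(x)|\le C\,\E_x\theta
\]
for every $x\in D$, every weak solution started at $x$, and every stopping time $\theta\le\tau_D\wedge1$.
\end{defi}

We will study these functions by coupling. The basic estimate is the following.

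\begin{lemma}\label{meet}
Let $dX=\sigma_1(X)dB$ and $dX'=\sigma_1(X')dB'$, where the Brownian motions $B,B'$ have correlation $\kappa\in[0,1[$. Let $X_0=a$ and $X'_0=a+\varepsilon$, with $\varepsilon>0$. Suppose that, before the stopping time $\theta$, the two processes do not meet and stay in a compact interval $A\subset I_1$. Then
\[
\E\theta\le C\,\varepsilon\,m_1(A),
\]
where $C$ depends only on $\kappa$.
\end{lemma}

\begin{proof}
We may take $a=0$ and stop both processes at $\theta$. The gap $\Gamma=X'-X$ is a bounded non-negative martingale, and
\begin{equation}\label{gap}
d\langle\Gamma\rangle\ge(1-\kappa)\big(d\langle X\rangle+d\langle X'\rangle\big),
\qquad
\E\int_0^\theta\chi_{\{\Gamma\le h\}}\,d\langle\Gamma\rangle\le2h\varepsilon\quad\forall h>0 .
\end{equation}
The second inequality follows from It\^o's formula for the non-negative function $y\mapsto\int_0^y(h-u)^+du$.

The idea is to charge each instant of time to whichever process is farther from the origin. Let $L^z$ be the local time of $X$ at $z$. By the occupation times formula \cite[Exercise VI.1.15]{RY},
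\begin{equation}\label{occ}
\int_0^\theta\chi_{\{|X'_t|\le|X_t|\}}\,dt=\int_Am_1(dz)\int_0^\theta\chi_{\{|X'_t|\le|z|\}}\,dL^z_t .
\end{equation}
Fix $z\ne0$ and put $h=|z|$. Take a smooth function $\phi:\R^2\to[0,1]$, equal to $1$ on $[-1,1]^2$ and to $0$ outside $[-2,2]^2$. Set
\[
F(y,y')=\Big(\frac{y^2}{h}-(|y|-h)^+\Big)\,\phi\Big(\frac yh,\frac{y'}h\Big),
\]
so that $0\le F(y,y')\le2|y|$. By the It\^o--Tanaka formula and the product rule, $F(X,X')$ is the sum of its initial value, a martingale, the term
\[
-\frac12\int\phi(X/h,X'/h)\,(dL^h+dL^{-h}),
\]
and a term whose variation is at most $Ch^{-1}\int\chi_{\{\Gamma\le4h\}}(d\langle X\rangle+d\langle X'\rangle)$. By \eqref{gap}, this last bound has expectation at most $C\varepsilon$. Since $F\ge0$ and its initial value is at most $2\varepsilon$, we obtain
\[
\E\int_0^\theta\chi_{\{|X'_t|\le|z|\}}\,dL^z_t\le C\varepsilon ,
\]
uniformly in $z$. So the expectation of \eqref{occ} is at most $C\varepsilon\,m_1(A)$. The same argument applies with $X$ and $X'$ exchanged. Adding the two bounds proves the lemma.
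\end{proof}

\begin{lemma}\label{lip}
Every function $v$ with bounded drift is locally Lipschitz. Moreover, let $D''\Subset D'\Subset D$ be boxes, let $P_t$ be the semigroup of \eqref{abs}, and let $g$ be a Lipschitz function with compact support in $D$ and $g=v$ on $\overline{D'}$. Then the Lipschitz constant of $v-P_tg$ on $D''$ tends to zero as $t\to0$.
\end{lemma}

\begin{proof}
It suffices to treat increments in one coordinate, say the first. Let $x=(a,y)$ and $x'=(a+\varepsilon,y)$ belong to $D''$, with $\varepsilon>0$ small. All constants below are uniform in these points.

\medskip\noindent
\emph{The coupling.} Write $W^1=\overline W+N$, where $\overline W$ is a linear combination of $W^2,\dots,W^d$ and $N$ is independent of them. Then $\langle\overline W\rangle_t=\kappa t$, with $\kappa<1$ because $R$ is nonsingular. Let $N'$ be an independent copy of $N$ and put $W^0=\overline W+N'$. The correlation of $W^0$ and $W^1$ is $\kappa$.

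Lemma \ref{exist} gives, on one filtered space, solutions $X$, $X'$ and $Y=(Y^2,\dots,Y^d)$ of the absorbed equations. Here $X$ starts at $a$ and is driven by $W^1$, $X'$ starts at $a+\varepsilon$ and is driven by $W^0$, and $Y$ starts at $y$. Let $T$ be the meeting time of $X$ and $X'$. After $T$, replace $X'$ by $X$ and the increments of $W^0$ by those of $W^1$. Both $(X,Y)$ and $(X',Y)$ solve \eqref{abs}. Let $S$ be the first time at which one of them leaves $D'$.

Let $\omega(\delta)$ be the largest $m_1$-measure of a subinterval of $\overline{D_1}$ of length at most $2\delta$. Then $\omega(\delta)\to0$ as $\delta\to0$. The convex functions $\psi_j(z)=2\int_{x_j}^z(z-u)\,m_j(du)$ satisfy $\frac12\sigma_j^2\psi_j''=1$. Hence, for a stopping time $\theta\le S$,
\[
\E\Big[\psi_1(X_\theta)+\psi_1(X'_\theta)+\sum_{j\ge2}\psi_j(Y^j_\theta)\Big]\le2\varepsilon\,\omega(\varepsilon)+(d+1)\,\E\theta .
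\]
For small $\delta>0$, $\psi_j(z)$ is bounded below by a positive constant when $|z-x_j|\ge\delta$. Using the maximum norm, we get
\begin{equation}\label{exit}
P\big\{|(X_\theta,Y_\theta)-x|\ge\delta\ \text{ or }\ |(X'_\theta,Y_\theta)-x|\ge\delta\big\}\le C_\delta\big(\E\theta+\varepsilon\,\omega(\varepsilon)\big).
\end{equation}

\noindent
\emph{The Lipschitz bound.} For $t\in\,]0,1]$ let $\theta_t=T\wedge S\wedge t$. Lemma \ref{meet} gives $\E\theta_t\le C\varepsilon$. By Markov's inequality and \eqref{exit},
\begin{equation}\label{nomeet}
P\{\theta_t<T\}\le P\{\theta_t=t\}+P\{\theta_t=S\}\le C\varepsilon/t .
\end{equation}
Since $v$ has bounded drift,
\begin{equation}\label{diff}
\Big|v(x')-v(x)-\E\big[v(X'_{\theta_t},Y_{\theta_t})-v(X_{\theta_t},Y_{\theta_t})\big]\Big|\le C\,\E\theta_t .
\end{equation}
The difference inside the expectation is bounded, and it vanishes when $\theta_t=T$. Taking $t=1$ gives $|v(x')-v(x)|\le C\varepsilon$.

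\medskip\noindent
\emph{The approximation.} Let $S_\delta$ be the first time at which $X$ or $X'$ is at distance $\delta>\varepsilon$ from $a$. By Lemma \ref{meet} and \eqref{exit},
\[
\E\theta_t\le\E[T\wedge S\wedge S_\delta]+t\,P\{S_\delta<T\wedge S\}\le C\varepsilon\,\omega(\delta)+C_\delta\,t\,\varepsilon .
\]
Let $\delta=\delta(t)$ tend to zero slowly enough. Then $\E\theta_t\le\gamma(t)\varepsilon$ for $\varepsilon<\delta(t)$, where $\gamma(t)\to0$ as $t\to0$. By \eqref{exit}, the event $\{\theta_t=S\}$ has probability at most $C(\gamma(t)+\omega(\varepsilon))\varepsilon$. Outside this event, the difference inside the expectation in \eqref{diff} equals $g(X'_t,Y_t)-g(X_t,Y_t)$. Therefore
\[
|(v-P_tg)(x')-(v-P_tg)(x)|\le C\big(\gamma(t)+\omega(\varepsilon)\big)\varepsilon .
\]
Subdividing a segment into short pieces, we see that the Lipschitz constant of $v-P_tg$ in the first coordinate is at most $C\gamma(t)$.
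\end{proof}

\begin{lemma}\label{dom}
Every function $v$ with bounded drift is in the domain of $\LL$.
\end{lemma}

\begin{proof}
By Lemma \ref{lip}, $v$ is continuous. Fix a box $D$. By the Markov property, $v(X_{t\wedge\tau_D})+Ct$ is a submartingale and $v(X_{t\wedge\tau_D})-Ct$ is a supermartingale. Hence $v(X_{t\wedge\tau_D})$ is a martingale plus $\int_0^t\beta_s\,ds$, with $\beta$ adapted and $|\beta|\le C$.

Let $h_n(x)=n\big(\E_xv(X_{\tau_D\wedge(1/n)})-v(x)\big)$. On $\{t<\tau_D\}$ we have $h_n(X_t)=\E[n\int_t^{t+1/n}\beta_s\,ds\,|\,\F_t]$. For almost every $t$, this converges almost surely to $\beta_t$. So the bounded Borel function $h_D=\limsup_nh_n$ satisfies $h_D(X_t)=\beta_t$ for almost every $t<\tau_D$. We define $\LL v(x)=h_{D^m}(x)$, where $m$ is the first index with $x\in D^m$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

Let $V_m$ be the value over stopping times $\tau\le m\wedge\tau_{D^m}$. Let $V_{m,n}$ be the value over those of the form $\tau'\wedge\tau_{D^m}$, where $\tau'\le m$ takes values in $2^{-n}\mathbb Z$. Bounded convergence gives $V_{m,n}\uparrow V_m$. Monotone convergence, applied separately to $\Pi^+$ and $\Pi^-$, gives $V_m\uparrow V$.

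Since $X$ is Markov with respect to $\{\F_t\}$, the function $V_{m,n}$ is obtained by a finite backward induction which involves only the law of $X$. It is Borel, and it is attained by a rule depending only on the path of $X$. Hence $V$ is Borel and does not depend on the weak solution or its filtration.

For every box $D$ and bounded stopping time $\theta\le\tau_D$, we have
\begin{equation}\label{dpp}
\E_x\Big[\int_0^\theta e^{-\rho_t}\Pi(X_t)dt+e^{-\rho_\theta}V(X_\theta)\Big]\le V(x)\le\E_x\Big[\int_0^\theta e^{-\rho_t}\Pi^+(X_t)dt+e^{-\rho_\theta}V(X_\theta)\Big].
\end{equation}
For the first inequality, continue until $\theta$, then use the rule attaining $V_{m,n}$, and pass to the limit. For the second, the same backward induction and approximation show that the conditional expected payoff of any rule after $\theta$ is at most $e^{-\rho_\theta}V(X_\theta)$. Since $r$, $\Pi$ and $V$ are locally bounded, \eqref{dpp} shows that $V$ has bounded drift.

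Now let $R$ be nonsingular. Lemma \ref{lip} proves (a). By Lemma \ref{dom},
\[
\int_0^te^{-\rho_s}\Pi(X_s)ds+e^{-\rho_t}V(X_t)+A_t,\qquad\text{where}\quad A_t=\int_0^te^{-\rho_s}(rV-\LL V-\Pi)(X_s)\,ds,
\]
is a martingale when stopped at any $\tau_D$. The first inequality in \eqref{dpp} and the Markov property imply that $A$ is nondecreasing. For $\tau\le m\wedge\tau_{D^m}$, we have
\begin{equation}\label{loss}
V(x)-J(x,\tau)=\E_x\big[A_\tau+e^{-\rho_\tau}V(X_\tau)\big].
\end{equation}

Choose a maximizing sequence $\tau_n$ of such times, with $m$ depending on $n$. Along a subsequence, both terms inside the expectation tend to zero almost surely. If $t<\hat\tau$, then $e^{-\rho}V(X)$ has a positive minimum on $[0,t]$. So $\tau_n>t$ eventually, and $A_t=0$. Applying the Markov property at rational times, we conclude that $rV-\LL V-\Pi=0$ on $\{V>0\}$ outside a negligible set. Hence $V$ solves \eqref{HJB}.

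Let $v$ be any solution of \eqref{HJB}. The identity \eqref{loss} holds for $v$, with its own nondecreasing process $A$. Therefore $v\ge V_m$ for every $m$, and $v\ge V$. Suppose also that $v\le U$. Let $\tau^v$ be the minimum of $\tau_I$ and the first zero of $v(X)$, and put $\theta_m=m\wedge\tau_{D^m}$. The process $A$ vanishes before $\tau^v$, so
\[
v(x)-J(x,\tau^v\wedge\theta_m)\le\E_x\big[e^{-\rho_{\theta_m}}U(X_{\theta_m})\big]=\E_x\Big[\int_{\theta_m}^{\tau_I}e^{-\rho_t}\Pi^+(X_t)\,dt\Big]\longrightarrow0 .
\]
Thus $v(x)\le J(x,\tau^v)\le V(x)$. This proves (b), and the case $v=V$ proves (c). \qed

\subsection{Proof of Theorem \ref{T4}}

We use only the fact that $V$ has bounded drift. We keep the notation of Lemma \ref{lip} and its proof, with $v=V$. Write $D_1=\,]a_-,a_+[$, and let $K_{0,t}$ be the kernel of the first equation in \eqref{abs}. Functions on $D_1$ are extended by zero. Define
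\[
k_tf(a)=\E\big[K_{0,t}f(a)\,\big|\,W^2,\dots,W^d\big],\qquad F_t(a,z)=k_t\chi_{]z,a_+[}(a).
\]
We regard $F_t(a,\cdot)$ as an element of $\mathcal K=L^2(D_1\times\Omega,\,dz\otimes P)$.

\begin{lemma}\label{sob}
For almost every $t>0$, the map $a\mapsto F_t(a,\cdot)\in\mathcal K$ is differentiable at almost every point of $D_1$. If $\kappa=0$, it is continuously differentiable for every $t>0$.
\end{lemma}

\begin{proof}
The map is continuous. Indeed, the coupling gives $\|F_t(a+\varepsilon,\cdot)-F_t(a,\cdot)\|_{\mathcal K}^2\le|D_1|\,P\{T>t\}$, and \eqref{nomeet} applies.

The operator $\mathcal A=\frac12\sigma_1^2\,d^2/dz^2$ with Dirichlet conditions is self-adjoint in $H=L^2(D_1,m_1)$ and has compact resolvent. Its semigroup $Q_t$ is the transition semigroup of the killed diffusion. Since $Q_t$ is symmetric and sub-Markovian, $k_t$ is a contraction from $H$ to $L^2(m_1\otimes P)$. Put $\nabla f=\sigma_1f'$, so that $\|\nabla f\|_H^2=\int f'^2dz$. Expanding in eigenfunctions gives
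\begin{equation}\label{energy}
\int_0^\infty\|\nabla Q_tf\|_H^2\,dt=\|f\|_H^2 .
\end{equation}

If $f$ is a finite sum of eigenfunctions, It\^o's formula gives $f(X_t)=Q_tf(a)+\int_0^t\nabla Q_{t-s}f(X_s)\,dW^1_s$. Conditioning on $W^2,\dots,W^d$ removes the integral with respect to $N$, and leaves
\[
k_tf=Q_tf+\int_0^tk_s(\nabla Q_{t-s}f)\,d\overline W_s .
\]
By \eqref{energy}, this identity in $L^2(m_1\otimes P)$ extends to all $f\in H$. Iterating it, we obtain $k_tf=\sum_{n\ge0}k^n_tf$, where
\[
k^0_t=Q_t,\qquad k^{n+1}_tf=\int_0^tk^n_s(\nabla Q_{t-s}f)\,d\overline W_s .
\]
The series converges because the remainder after $n$ steps has squared norm at most $\kappa^n\|f\|_H^2$.

Let $e_n(f)=\int_0^\infty\E\int_{D_1}|\partial_ak^n_tf|^2\,da\,dt$. By \eqref{energy}, $e_0(f)=\|f\|_H^2$. The It\^o isometry in the Sobolev space $H^1_0(D_1)$ and Fubini's theorem give $e_{n+1}(f)=\kappa\int_0^\infty e_n(\nabla Q_uf)\,du$. By induction, $e_n(f)=\kappa^n\|f\|_H^2$. Since $\kappa<1$,
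\[
\int_0^\infty\E\int_{D_1}|\partial_ak_tf|^2\,da\,dt\le C\|f\|_H^2 .
\]
Take $f=\chi_{]z,a_+[}$ and integrate over $z$. For almost every $t$, the continuous map $a\mapsto F_t(a,\cdot)$ belongs to $H^1(D_1;\mathcal K)$. It is therefore differentiable almost everywhere.

If $\kappa=0$, then $k_t=Q_t$. From $(Q_tf)''=2\sigma_1^{-2}\mathcal AQ_tf$ we get
\[
|(Q_tf)'(b)-(Q_tf)'(a)|\le2\|\mathcal AQ_tf\|_H\,m_1([a,b])^{1/2}\le2t^{-1}\|f\|_H\,m_1([a,b])^{1/2},
\]
which proves the last statement.
\end{proof}

\noindent\emph{Proof of (a) and (b).}
Since $g$ has compact support in $D$, we have $g(X_t,Y_t)=\int_{D_1}\chi_{]z,a_+[}(X_t)\,\partial_1g(z,Y_t)\,dz$. By Theorem \ref{T1}, $X$ and $Y$ are independent given $W$, and the conditional law of $Y$ depends only on $y$ and $W^2,\dots,W^d$. Therefore
\begin{equation}\label{rep}
P_tg(a,y)=\E\int_{D_1}F_t(a,z)\,G_t(z,y)\,dz,\qquad G_t(z,y)=\E[\partial_1g(z,Y_t)\,|\,W].
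\end{equation}
The variable $G_t$ does not depend on $a$ and is bounded by the Lipschitz constant of $g$.

Choose times $t_n\to0$ for which Lemma \ref{sob} applies. Let $N_1$ be the union of the exceptional sets of that lemma, over these times and over a sequence of intervals $D_1$ exhausting $I_1$. This null set depends only on $\sigma_1$ and $\kappa$.

Let $a\notin N_1$. By \eqref{rep}, the difference quotients of $P_{t_n}g$ in the first variable at $(a,y)$ converge uniformly in $y$. By Lemma \ref{lip}, on $D''$ they differ from the quotients of $V$ by a quantity which tends to zero uniformly as $n\to\infty$. Hence
\[
\frac{V(a+h,y)-V(a,y)}h
\]
converges as $h\to0$, locally uniformly in $y$. Its limit $\partial_1V(a,y)$ is thus continuous in $y$.

Define $N_2,\dots,N_d$ in the same way, and suppose that $x_i\notin N_i$ for every $i$. Pass from $x$ to $x+h$ by changing one coordinate at a time. The $i$-th step starts at a point whose $i$-th coordinate is $x_i$, so it contributes $h_i(\partial_iV(x)+o(1))$. This proves (a).

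If $R$ is the identity, then $\kappa=0$. By the last statement of Lemma \ref{sob}, the quotients converge locally uniformly in $(a,y)$. So the partial derivatives are continuous, which proves (b).

\medskip\noindent\emph{Proof of (c).}
Let $B$ be a ball with closure in $D$, and let $\tau_B$ be its exit time. Redefine $\sigma_i=1$ outside $D_i$. Choose smooth functions $\sigma_i^n$ converging to $\sigma_i$ almost everywhere, all lying between two fixed positive constants. Let $\LL_n$ and $X^n$ be the corresponding operators and diffusions. By \cite[Corollary 9.18]{GT}, there is $v_n\in W^{2,d+1}_{\rm loc}(B)\cap C(\overline B)$ with $\LL_nv_n=\LL V$ in $B$ and $v_n=V$ on $\partial B$. The It\^o--Krylov formula gives
\[
v_n(x)=\E_x\Big[V(X^n_{\tau_B})-\int_0^{\tau_B}\LL V(X^n_t)\,dt\Big].
\]
So the functions $v_n$ are uniformly bounded. By Lemma \ref{dom}, $V$ has the same representation with $X$ in place of $X^n$.

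The laws of $X^n$ are tight, and by Krylov's estimate every limit point solves the limiting system \cite[Section 2.6]{K80}. By Theorem \ref{T1}, $X^n$ converges in law to $X$. The exit time from a ball is almost surely continuous under a uniformly elliptic law. Krylov's estimate also allows us to replace $\LL V$ by a continuous function close to it in $L^d(B)$, with an error that is small uniformly in $n$. Hence $v_n\to V$ pointwise in $B$.

Now double the first variable and set $w_n(a,b,y)=v_n(b,y)-v_n(a,y)$. Let $\widetilde\LL_n$ be the generator of the $d+1$ equations with coefficients $\sigma^n_1,\sigma^n_1,\sigma^n_2,\dots,\sigma^n_d$, driven by $W^1,W^0,W^2,\dots,W^d$. The correlation matrix of these Brownian motions is nonsingular. So $\widetilde\LL_n$ is uniformly elliptic, with constants independent of $n$. Moreover,
\[
\widetilde\LL_nw_n=\LL V(b,y)-\LL V(a,y),\qquad w_n=0\ \text{ on }\{a=b\}.
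\]

The right-hand side is bounded. The standard barrier at a flat boundary therefore bounds $w_n/(b-a)$ locally, uniformly in $n$. Krylov's boundary estimate \cite[Theorem 9.31]{GT} requires no continuity of the coefficients. It gives constants $\beta>0$ and $C$, independent of $n$, such that $w_n/(b-a)$ has oscillation at most $Ch^\beta$ on the half-ball in $\{b>a\}$ of small radius $h$ centred at $(a_0,a_0,y_0)$. These constants are uniform for $(a_0,y_0)$ in a compact subset of $B$.

Letting $n\to\infty$, the same bound holds for $(V(b,y)-V(a,y))/(b-a)$. Hence $\partial_1V$ exists and is locally H\"older continuous in $B$. The other coordinates are treated in the same way. \qed

\end{document}
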